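\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\BB}{{\rm BB}}
\newcommand{\U}{{\rm U}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}
\title{Bijective enumeration of fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engel and Smillie expressed the number of oriented fullerenes with $2n$ vertices as a signed combination of divisor sums. We lift the count to a bijection. For every $n$, fullerenes correspond, with their symmetries, to orbits of finite groups on configurations of vectors in a fixed list of positive definite lattices. When the prime factors of $n$ are $1$ mod $3$, they correspond to orbits on complements of reflection arrangements modulo the divisors of $n$. This gives a product formula, and a numbering of the fullerenes which is computable in time polynomial in $\log n$ once $n$ is factored.
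\end{abstract}

\maketitle

\section{Introduction}

Call a triangulation $\T$ of the sphere {\it convex} if at most six triangles meet at each vertex; loops and multiple edges are allowed. A vertex of valence $6-\kappa$ has {\it curvature} $\kappa$, and the curvatures add up to $12$. When twelve vertices have curvature $1$, the dual graph is a {\it fullerene}, which we do not distinguish from $\T$. Its number $2n$ of vertices is the number of triangles of $\T$. Let $\BB_n$ be the number of {\it oriented} fullerenes with $2n$ vertices, in which a fullerene and its mirror image may count as different.

Making the triangles equilateral turns a fullerene into a flat sphere with twelve cone points of angle $5\pi/3$. A {\it net} is a dissection of this sphere into $20$ Euclidean triangles with vertices at the cone points. It is recorded by a gluing pattern and by edge vectors, which are Eisenstein integers. One recovers $\T$ by laying the $20$ triangles on the triangular lattice.

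\subsection{Algorithmic enumeration}
The programs {\it fullgen} \cite{BD} and {\it buckygen} \cite{BGM} list all fullerenes of a given size, and the census has reached $400$ vertices. The lists have length of order $n^9$, so one would like to reach a single fullerene without passing through the others. Bille, Buchstaber, and Spodarev \cite{BBS} ask how to draw one uniformly at random. Kat \cite{Kat2} has studied {\it unranking}, the problem of producing the fullerene with a given serial number. Since a net can be written with $O(\log n)$ bits, the natural goal for both problems is a running time polynomial in $\log n$, with no precomputed tables.

\subsection{Mathematical enumeration}
Thurston \cite{Thurston} identified convex triangulations with the orbits of an infinite arithmetic group on vectors of an indefinite Eisenstein lattice. Weighting each orbit by the inverse order of its stabilizer, Engel and Smillie \cite{ES1} found that the triangulations with $2n$ triangles have total mass $\frac{809}{2^{15}3^{13}5^2}\sum_{d\mid n}d^9$. They then removed the weights.

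\begin{theorem}[\cite{ES2}]\label{thm:ES}
Up to a constant term, $\sum \BB_nq^n$ is an explicit linear combination of Eisenstein series of weight at most $10$.
\end{theorem}

The combination has $45$ terms of both signs, fitted to the output of {\it buckygen}. In \cite{Kat1} and its companion papers, Kat derived the coefficients from mass formulas and also counted the achiral fullerenes, which settles the unoriented count. These formulas come from inclusion-exclusion among masses. Their individual terms do not count sets of fullerenes.

\subsection{Main results}
We describe the set of fullerenes itself, using only finite groups. Lattices below are Hermitian lattices over the Eisenstein integers, scaled so that roots have norm $1$. The {\it Niemeier lattices} are the five positive definite self-dual ones of rank $12$; see Section \ref{sec:periods}. A vector or an embedded lattice is {\it regular} if no root is orthogonal to it.

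\begin{theorem}\label{thm:A} Let $n\geq 1$.
\begin{enumerate}
\item Choose a primitive vector $x\in E_8$ of norm $n$. The oriented fullerenes with $2n$ vertices are in bijection with the regular isometric embeddings of the rank $3$ lattice $x^\perp$ in the Niemeier lattices $N$, modulo the finite groups $\U(N)$.
\item There are three positive definite lattices $L_1,L_2,L_3$ of rank $10$ such that, for all odd $n$, these fullerenes are in bijection with the regular vectors of norm $n/2$ in $L_1^*,L_2^*,L_3^*$, modulo the groups $\U(L_i)$.
\item Choose a primitive vector $x$ of norm $n$, fixed by an antiunitary involution $\sigma$, in $E_8$ (possible if $8\nmid n$) or in $E_8^2$ (possible for all $n$). The unoriented fullerenes with $2n$ vertices are in bijection with the regular isometric embeddings $\iota$ of $x^\perp$ in the positive definite self-dual lattices of rank $12$ or $16$ respectively, modulo $\iota\mapsto g\iota$ for unitary $g$ and $\iota\mapsto g\iota\sigma$ for antiunitary $g$.
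\end{enumerate}
The stabilizer is the rotation group of the fullerene in {\rm (1)} and {\rm (2)}, and its full symmetry group in {\rm (3)}.
\end{theorem}

Burnside's lemma turns each part into an exact count which needs neither a census nor modular forms. A second bijection explains the sums over divisors in Theorem \ref{thm:ES}. Call an integer {\it split} if all its prime factors are $1$ mod $3$. For split $d$, the Shephard--Todd groups $G_{25}$ and $G_{32}$ act on $(\Z/d)^3$ and $(\Z/d)^4$, and the group $\mu_3$ of cube roots of unity acts on $\Z/d$. Let $\mathcal{A}_d$, $\mathcal{B}_d$, $\mathcal{C}_d$ be the three sets of free orbits.

\begin{theorem}\label{thm:B} For split $n$, the oriented fullerenes with $2n$ vertices are in bijection with
$$\coprod_{d\mid n}\Big(\mathcal{A}_d^3/S_3\ \sqcup\ ({\rm Sym}^2\mathcal{B}_d\times\mathcal{C}_d)\Big),$$
where an odd permutation in $S_3$ also multiplies all three entries by $-1$. Consequently
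\begin{equation}\label{eq:product}
\BB_n=\sum_{d\mid n}\left(\frac{a^3+3aa'+2a}{6}+\frac{b(b+1)c}{2}\right),
\end{equation}
where
\begin{align*}
a&=\frac{(d-1)(d-4)(d-7)}{648}, & a'&=\frac{(d-1)(d-7)}{72},\\
b&=\frac{(d-1)(d-7)(d-13)(d-19)}{155520}, & c&=\frac{d-1}{3}.
\end{align*}
\end{theorem}

The two families have leading terms in the ratio $800:9$, which accounts for the prime $809$ in the mass formula. Theorem \ref{thm:split} extends the bijection to the split part of any $n$. As an application, for split $n$ it is no harder to produce the $j$th fullerene than to evaluate $\BB_n$.

\begin{theorem}\label{thm:C} Represent fullerenes by nets.
\begin{enumerate}
\item Write $n=mk$, where $k$ is the largest split divisor of $n$. There is a bijection from $\{1,\dots,\BB_n\}$ to the oriented fullerenes with $2n$ vertices which, given the factorization of $n$, can be computed in both directions in time $(m\log n)^{O(1)}$.
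\item For every $n$ with $\BB_n>0$, a uniformly random oriented or unoriented fullerene with $2n$ vertices can be produced in expected time $(\log n)^{O(1)}$, without factoring $n$.
\end{enumerate}
\end{theorem}

The bijections of Theorem \ref{thm:A} are also computable in time $(\log n)^{O(1)}$, for all $n$. We do not know how to remove the factor $m$ from Theorem \ref{thm:C}(1); see Remark \ref{rem:open}.

The tools are classical. Exchanging one orthogonal complement for another is the method of Kneser \cite{Kneser} and Nishiyama \cite{Nishiyama}, based on discriminant forms \cite{Nikulin}. Section \ref{sec:split} combines Kneser's neighbors, whose roots are controlled by congruences as in \cite{Chenevier}, with the finite field method for arrangements \cite{Athanasiadis}. The dichotomy in Lemma \ref{lem:reduced} is modeled on Masur and Smillie \cite{MS}.

\section{Periods of triangulations}\label{sec:periods}

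Put $\E=\Z[\zeta_6]$, $F=\Q(\zeta_6)$, and $\theta=\sqrt{-3}$.

\begin{definition}
A {\it lattice} is a free $\E$-module $L$ of finite rank with a nondegenerate $F$-valued Hermitian form $h$, linear in the first variable. The {\it norm} of $y$ is $h(y,y)$. The dual of $L$ is
$$L^*=\{y\in L\otimes F\,\big|\,h(y,L)\subset\theta^{-1}\E\}.$$
We call $L$ {\it integral} if $L\subset L^*$, and {\it self-dual} if $L=L^*$. In the integral case norms are integers, and the {\it discriminant module} $L^*/L$ has a pairing with values in $F/\theta^{-1}\E$. A {\it root} is a vector $r\in L$ of norm $1$, and its {\it triflection} is the isometry
$$s_r(y)=y+(\zeta_3-1)h(y,r)r.$$
\end{definition}

Our form $h$ is $-\frac13$ times that of \cite{ES2}, and $\frac13$ times that of \cite{Allcock2}. We recall Theorems 3 and 4 of the latter paper. The indecomposable definite root lattices, with the groups $W_\kappa$ generated by their triflections, are as follows.
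$$\begin{array}{c|cccc}
\kappa&2&3&4&5\\ \hline
R_\kappa&A_2&D_4&E_6&E_8\\
\textrm{rank}&1&2&3&4\\
R_\kappa^*/R_\kappa&\F_3&\F_4&\F_3&0\\
\textrm{least norm in }R_\kappa^*\setminus R_\kappa&1/3&1/2&2/3&\\
W_\kappa&\mu_3&G_4&G_{25}&G_{32}\\
|W_\kappa|&3&24&648&155520\\
\U(R_\kappa)/W_\kappa&\{\pm1\}&\mu_3&\{\pm1\}&1
\end{array}$$
We set $R_1=0$ and $W_1=1$. There are exactly five Niemeier lattices. Their root lattices are $E_8^3$, $E_6^4$, $D_4^6$, $A_2^{12}$, and $0$, and in each case $\U(N)$ permutes the components transitively.

\begin{definition}
A {\it period pair of size $n$} is a self-dual lattice $\Lambda$ of signature $(9,1)$, together with a vector $v\in\Lambda$ of norm $-n$.
\end{definition}

The lattice $\Lambda$ is unique up to isometry. The next theorem is due to Thurston \cite{Thurston}. In this form see \cite[Sec.~5]{Allcock1}, \cite{ES1}, \cite[Secs.~1--3]{ES2}, and the summary in \cite[Sec.~2]{Kat1}.

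\begin{theorem}\label{thm:thurston}
The oriented convex triangulations $\T$ with $2n$ triangles are in bijection with the isomorphism classes of period pairs $(\Lambda,v)$ of size $n$. Let $\kappa_i$ be the curvatures of $\T$, let $K_\T=v^\perp\subset\Lambda$, and let $G_\T$ be the automorphism group of the pair.
\begin{enumerate}
\item $K_\T$ contains $\bigoplus R_{\kappa_i}$, and it contains no root if $\T$ is a fullerene.
\item $G_\T$ is an extension of the rotation group $\Aut^+(\T)$ by $\prod W_{\kappa_i}$.
\end{enumerate}
\end{theorem}

Thus $\T$ is a fullerene exactly when $v$ is regular. Since rotations of $\T$ have order at most $6$, no prime greater than $5$ divides $|G_\T|$.

We recall how the pair of a fullerene is constructed. Let $\tau$ be a decomposition of the oriented sphere into $20$ triangles with $12$ vertices. The complement of the vertices carries a rank one local system of $\E$-modules, whose monodromy at each vertex is that of tangent vectors at a cone point of angle $5\pi/3$. Let $\Lambda_\tau$ be the module of {\it cocycles}: assignments of a flat section to each oriented edge, which change sign with the orientation and sum to zero around each face. A cocycle $z$ determines $20$ plane triangles, and $h$ is defined by
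$$h(z,z)=-\tfrac{2}{\sqrt3}\,(\textrm{total signed area}).$$
The edge vectors of a net of type $\tau$ form a cocycle $v$, and $(\Lambda_\tau,v)$ is the period pair.

Conversely, suppose that all the triangles of $z\in\Lambda_\tau$ have positive area. They glue to a flat sphere whose cone angles are positive and congruent to $5\pi/3$ mod $2\pi$. By Gauss--Bonnet all of them equal $5\pi/3$, so $z$ is a net of a fullerene.

Reversing the orientation conjugates the edge vectors. Hence orientation-reversing isomorphisms of fullerenes correspond to antiunitary isomorphisms of period pairs.

\section{Fullerenes in definite lattices}\label{sec:definite}

The indefiniteness of $\Lambda$ is carried by the line through $v$. We replace this line by a positive definite lattice with the same discriminant module.

\begin{lemma}\label{lem:exchange}
Let $M_1,M_2$ be integral lattices, let $\psi\colon M_1^*/M_1\to M_2^*/M_2$ be an isometry, and let $V$ be a Hermitian space over $F$. The rule
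$$L_2/M_2=(1\oplus\psi)(L_1/M_1)$$
is a bijection between the self-dual lattices $L_i\subset V\oplus(M_i\otimes F)$ containing $M_i$, for $i=1$ and for $i=2$. It satisfies $L_1\cap V=L_2\cap V$.
\end{lemma}

\begin{proof}
A self-dual lattice containing $M_i$ lies in $V\oplus M_i^*$. For any lattice $L$ with $M_i\subset L\subset V\oplus M_i^*$, the dual satisfies the same inclusions, and $L^*/M_i$ is the annihilator of $L/M_i$ for the $F/\theta^{-1}\E$-valued pairing on $V\oplus M_i^*/M_i$. So the $L_i$ correspond to the finitely generated submodules of $V\oplus M_i^*/M_i$ which span $V$ and equal their own annihilators. The map $1\oplus\psi$ preserves these conditions, as well as the intersection with $V$.
\end{proof}

Write $\langle t\rangle$ for the rank one lattice with a generator of norm $t$.

\begin{proposition}\label{prop:exchange}
Let $M$ be a positive definite integral lattice of rank $r$, with an isometry $\psi\colon\langle-n\rangle^*/\langle-n\rangle\to M^*/M$. The oriented convex triangulations $\T$ with $2n$ triangles are in bijection with the isomorphism classes of isometric embeddings $\iota\colon M\to N$ in positive definite self-dual lattices of rank $r+9$. Here $K_\T=\iota(M)^\perp$, and $G_\T$ is the stabilizer of $\iota$. In particular, fullerenes correspond to regular embeddings.

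If $\psi$ carries complex conjugation to an antiunitary involution $\sigma$ of $M$, then orientation-reversing isomorphisms of fullerenes correspond to antiunitary maps $g\colon N\to N'$ with $g\iota=\iota'\sigma$.
\end{proposition}

\begin{proof}
A period pair amounts to a positive definite space $V$ of dimension $9$, together with a self-dual lattice in $V\oplus Fv$ containing $\E v=\langle-n\rangle$. An embedding amounts to the same data with $M$ in place of $\E v$. Lemma \ref{lem:exchange} matches the two. An isomorphism on either side has the form $f\oplus1$, with $f$ an isometry of the spaces $V$, and it commutes with $1\oplus\psi$. An antiunitary isomorphism of pairs is the sum of an antiunitary $f$ and conjugation on $Fv$, and it corresponds to $f\oplus\sigma$. Now apply Theorem \ref{thm:thurston}. Neither $v$ nor $\iota$ is required to be primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
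Let $x$ be a primitive vector of norm $n$ in a positive definite self-dual lattice $E$, and put $M=x^\perp$. Then $E/(\E x\oplus M)$ is the graph of an isomorphism $(\E x)^*/\E x\to M^*/M$ which negates the pairing. Composing with $v\mapsto x$ gives an isometry $\psi$. It is compatible with any antiunitary involution of $E$ which fixes $x$. So (1) and (3) follow from Proposition \ref{prop:exchange}, provided that $x$ exists.

With the standard form on $F^4$, the lattice $E_8$ consists of the $y\in\theta^{-1}\E^4$ for which $\theta y$ reduces mod $\theta$ to a word of the tetracode. Coordinatewise conjugation $\sigma$ preserves it. A vector $x\in\E^4$ with coprime coordinates is primitive in $E_8$ unless it reduces to a codeword. The code has minimum distance $3$, so in that case we make $x$ primitive by changing the sign of one coordinate. Every nonnegative integer is a sum of two Eisenstein norms, so for (1) we can start from $x=(1,x_2,x_3,0)$. If $8\nmid n$, then $n$ is a sum of four squares with no common factor, and we can take $x\in\Z^4$. In $E_8^2$ we take $x=((1,0,0,0),x')$, with $x'\in\Z^4$ of norm $n-1$.

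For (2), let $n$ be odd. Take $c\in D_4^*$ of norm $1/2$ and a vector $w_0$ of norm $n/2$ orthogonal to $D_4$, and put
$$M=D_4+\E(c+w_0).$$
This lattice is integral, and it is self-dual at $2$. At an odd prime, it is the sum of the self-dual lattice $D_4$ and $\langle n/2\rangle$. There $\langle n/2\rangle\simeq\langle-n\rangle$, because $-2$ is the norm of a unit; at $3$ this uses $-2\equiv1$. So Proposition \ref{prop:exchange} applies to $M$.

Given $\iota\colon M\to N$, put $L=\iota(D_4)^\perp$ and $w=\iota(w_0)$. As $D_4$ has no proper integral overlattice, $\iota(D_4)$ is primitive. Hence $L^*/L\simeq\F_4$, and $w\in L^*$. Conversely, let $L$ be positive definite of rank $10$ with $L^*/L\simeq\F_4$, and let $w\in L^*$ have norm $n/2$. Then $w$ generates $L^*/L$, and $N=D_4+L+\E(c+w)$ is self-dual. These constructions are inverse to each other, and they respect isomorphisms and regularity.

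It remains to list the lattices $L$. A copy of $D_4$ in $N$ lies in one component $E_8$, $E_6$, or $D_4$ of the root lattice. Its complement in that component is $D_4$, $\langle2\rangle$, or $0$, and the glue is unique up to scalars. So the copy is unique in its component up to the reflection group, which extends to $N$. We obtain three lattices: $L_1=E_8^2\oplus D_4$, and the complements $L_2$, $L_3$ of $D_4$ in the Niemeier lattices of types $E_6^4$, $D_4^6$.
\end{proof}

\begin{example}
The lattice $L_3^*$ consists of the vectors of $(D_4^*)^5$ whose classes form a word of the punctured hexacode, and $|\U(L_3)|=180\cdot24^5$. This code has $30$ words of weight $3$ and $18$ of weight $5$. The shortest regular vectors of $D_4$ are its $24$ roots, and those of a nonzero coset in $D_4^*$ are $24$ vectors of norm $3/2$.

The words of weight $3$ therefore give $30\cdot24^5$ regular vectors of norm $13/2$. They form the orbit of the unique fullerene ${\rm C}_{26}$, whose rotation group has order $180/30=6$. The words of weight $5$ give $18\cdot24^5$ regular vectors of norm $15/2$. They form the orbit of the isomer of ${\rm C}_{30}$ with rotation group of order $10$.
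\end{example}

\section{Fullerenes in reflection arrangements}\label{sec:split}

Let $k$ be split and let $m$ be prime to $k$. Fix $\alpha\in\E$, prime to $\bar\alpha$, with $\alpha\bar\alpha=k$. Each $d\mid k$ is the norm of a divisor $\delta$ of $\alpha$, unique up to units, and $\E/\delta\simeq\Z/d$. For a lattice $R$ of rank $r$, put
$$R[d]:=\delta^{-1}R/R\simeq(\Z/d)^r.$$

\begin{proposition}\label{prop:neighbor}
The period pairs $(\Lambda,v)$ of size $mk$ correspond, compatibly with isomorphisms, to the following data: a period pair $(\Lambda_0,v_0)$ of size $m$, a divisor $d\mid k$, and a point $\eta\in K_0[d]$, where $K_0=v_0^\perp\cap\Lambda_0$. Under this correspondence
\begin{equation}\label{eq:perp}
v^\perp\cap\Lambda=\{z\in K_0\,\big|\,h(\eta,z)\in\theta^{-1}\E\}.
\end{equation}
\end{proposition}

\begin{proof}
The two lattices will lie in the same space, with $v=\alpha v_0$, and they will agree at all primes not dividing $k$. So we may work at a single prime $p$, with $p^e$ exactly dividing $k$.

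We have $\E\otimes\Z_p=\Z_p\times\Z_p$. Order the factors so that $\alpha=(p^e,1)$ up to a unit. The $p$-adic space splits as $Y\oplus Y^\vee$, with $Y$ of dimension $10$ over $\Q_p$, and its self-dual lattices are the $J\oplus J^\vee$ for $J\subset Y$ a $\Z_p$-lattice. Write $v_0=(u,\xi)$. Then $\xi(u)=-m$ is a unit, so $Y=H\oplus\Q_pu$ with $H=\ker\xi$.

The lattice $J_0\oplus J_0^\vee$ contains $v_0$ if and only if $J_0=I\oplus\Z_pu$ for a lattice $I\subset H$. In that case $K_0\otimes\Z_p=I\oplus I^\vee$. The lattice $J\oplus J^\vee$ contains $v$ if and only if $p^eu\in J$ and $\xi(J)\subset\Z_p$. For such a $J$, put $I=J\cap H$ and $\xi(J)=p^{e-j}\Z_p$. Then $0\leq j\leq e$, and
$$J=I+\Z_p(p^{e-j}u+\eta)$$
for a unique $\eta\in H/I$. The condition $p^eu\in J$ says that $p^j\eta\in I$. Thus $J$ is equivalent to the triple consisting of $J_0=I\oplus\Z_pu$, the exponent $j$, and $\eta\in p^{-j}I/I=K_0[p^j]$.

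Finally, the part of $J\oplus J^\vee$ orthogonal to $v$ is $I\oplus\{\lambda\in I^\vee\,|\,\lambda(\eta)\in\Z_p\}$, which is (\ref{eq:perp}).
\end{proof}

\begin{definition}
A point of $K_\T[d]$ is {\it regular} if it is fixed by no triflection of $K_\T$. For a set $S$ of such triflections and $g\in G_\T$, let $r(g,S)$ be the rank of the sublattice of $K_\T$ fixed by $g$ and $S$. Summing over all $g$ and $S$, define
$$P_\T(t)=\frac{1}{|G_\T|}\sum_{g,S}(-1)^{|S|}\,t^{r(g,S)}.$$
\end{definition}

This polynomial has degree $9$. Its leading coefficient is the mass $|G_\T|^{-1}$ used in \cite{ES1}, while $P_\T(1)$ is $1$ if $\T$ is a fullerene and $0$ otherwise. So it interpolates between the weighted and the naive count.

\begin{theorem}\label{thm:split}
The oriented fullerenes with $2mk$ vertices are in bijection with
$$\coprod_{\T}\ \coprod_{d\mid k}\ G_\T\backslash\{\textrm{regular points of }K_\T[d]\},$$
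where $\T$ runs over the oriented convex triangulations with $2m$ triangles. The rotation group of a fullerene is the stabilizer of the corresponding point. The part indexed by $\T$ and $d$ has exactly $P_\T(d)$ elements.
\end{theorem}

\begin{proof}
By (\ref{eq:perp}), every root orthogonal to $v$ is a root $r$ of $K_0$, and such an $r$ lies in $\Lambda$ if and only if $\theta h(\eta,r)\in\E$. Since $r$ is primitive and $\zeta_3-1$ is a unit times $\theta$, this says that $s_r$ fixes $\eta$. So $v$ is regular if and only if $\eta$ is, and the bijection follows from Proposition \ref{prop:neighbor} and Theorem \ref{thm:thurston}.

If a group $H$ of order prime to $d$ acts on a lattice $R$, then averaging over $H$ shows that
\begin{equation}\label{eq:fixed}
R[d]^H=R^H[d].
\end{equation}
This applies to all subgroups of $G_\T$. So $g$ and $S$ have $d^{r(g,S)}$ common fixed points, and Burnside's lemma with inclusion-exclusion gives $P_\T(d)$ orbits.
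\end{proof}

To evaluate $P_\T$ we use two facts about a finite complex reflection group $W$. By Steinberg \cite{Steinberg}, the fixed space of any nontrivial subgroup lies in a mirror. By Orlik and Solomon \cite{OS},
$$\sum_{S}(-1)^{|S|}\,t^{\dim\bigcap S}=\prod_i(t-n_i),$$
where $S$ runs over sets of mirrors and the $n_i$ are the coexponents of $W$. Suppose that $W$ acts on a lattice $R$ and that $d$ is prime to $|W|$. By (\ref{eq:fixed}), a point of $R[d]$ has trivial stabilizer if and only if no reflection fixes it, and
\begin{equation}\label{eq:free}
\#\{\textrm{free orbits in }R[d]\}=\frac{1}{|W|}\prod_i(d-n_i).
\end{equation}
The coexponents of $\mu_3$, $G_{25}$, $G_{32}$ are $(1)$, $(1,4,7)$, $(1,7,13,19)$. The group $G_{26}=G_{25}\times\{\pm1\}$ is also a reflection group, with coexponents $(1,7,13)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $m=1$ in Theorem \ref{thm:split}. There are two convex triangulations with two triangles, with curvatures $(5,5,2)$ and $(4,4,4)$ \cite[Sec.~3]{ES2}. In both cases $v_0$ is primitive. Hence $K^*/K\simeq\F_3$ for $K=K_\T$, and $G_\T$ is the subgroup of $\U(K)$ acting trivially on $K^*/K$.

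In the first case $K$ contains $E_8^2\oplus A_2$, and equals it by comparison of discriminants. So $G_\T=(G_{32}\wr S_2)\times\mu_3$, and the regular orbits form the set ${\rm Sym}^2\mathcal{B}_d\times\mathcal{C}_d$. By (\ref{eq:free}), $|\mathcal{B}_d|=b$ and $|\mathcal{C}_d|=c$.

In the second case $K$ contains $E_6^3$ with index $3$. Integrality forces the glue word in $\F_3^3$ to have weight $3$, and we may take it to be $(1,1,1)$. Glue vectors have norm at least $2$, so all roots lie in $E_6^3$, and
$$\U(K)=G_{25}^3\rtimes(S_3\times\{\pm1\}).$$
The class $(1,-1,0)$ generates $K^*/K$, and a permutation multiplies it by its sign. Therefore $G_\T=G_{25}^3\rtimes S_3$, where odd permutations are composed with $-1$. Since $d$ is prime to $3$, we have $K[d]=E_6[d]^3$, and the regular orbits form the set $\mathcal{A}_d^3/S_3$.

By (\ref{eq:free}), $|\mathcal{A}_d|=a$. The elements of $\mathcal{A}_d$ not fixed by $-1$ pair up into the free orbits of $G_{26}$. So the number fixed by $-1$ is
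$$a-2\cdot\frac{(d-1)(d-7)(d-13)}{1296}=a'.$$
A transposition thus fixes $aa'$ elements of $\mathcal{A}_d^3$, and a $3$-cycle fixes $a$. Burnside's lemma gives (\ref{eq:product}).
\end{proof}

\begin{example}
For $d=31$ we have $(a,a',b,c)=(30,10,1,10)$, so $\BB_{31}=4660+10=4670$. For $d=199$ we have $(a,a',b,c)=(11440,528,8184,66)$, so
$$\BB_{199}=249\,535\,354\,640+2\,210\,539\,320=251\,745\,893\,960.$$
For $n=91$, the divisors $91$ and $13$ contribute $175\,455\,385$ and $1$. All three values agree with Goedgebeur's census in \cite{ES2}. Expanded in powers of $d$, the summand in (\ref{eq:product}) is the degree $9$ polynomial printed in \cite{ES2} for prime $n\equiv1$ mod $3$.
\end{example}

\section{Numbering of fullerenes}\label{sec:numbering}

The constructions of Lemma \ref{lem:exchange} and Proposition \ref{prop:neighbor} are linear algebra in fixed dimension, and take polynomial time. To use them we must pass quickly from a period pair to a net. We make no attempt to control the constants, which are large.

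A period pair carries the positive definite Hermitian form
$$\langle y,y'\rangle=h(y,y')+\frac{2h(y,v)h(v,y')}{|h(v,v)|},\qquad \|y\|^2=\langle y,y\rangle.$$
It depends only on the line $\C v$, and its determinant is $|\det h|$. Its real part makes $\Lambda$ a Euclidean lattice of rank $20$.

\begin{definition}
A $\Z$-basis with Gram matrix $(g_{ij})$ is {\it $C$-reduced} if $|g_{ij}|\leq Cg_{ii}$ and $g_{ii}\leq Cg_{jj}$ for $i<j$, and $\prod g_{ii}\leq C\det(g_{ij})$.
\end{definition}

For a suitable absolute constant $C$, the LLL algorithm \cite{LLL} finds such a basis in polynomial time. The $C$-reduced bases lie in a Siegel set. So by Siegel's finiteness theorem \cite[Sec.~4]{Borel}, the transition matrix between two $C$-reduced bases of the same Euclidean lattice lies in a finite subset of ${\rm GL}_{20}(\Z)$ which depends only on $C$.

\begin{lemma}\label{lem:reduced}
There is a constant $C$ and a finite list of decompositions $\tau$, each equipped with a $\Z$-basis of $\Lambda_\tau$, such that every fullerene has a net, of a listed type, for which the listed basis is $C$-reduced.
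\end{lemma}

\begin{proof}
Let $X$ be the flat sphere of the fullerene. Let $\rho^2$ be its area, and let $R$ be the greatest distance from a point of $X$ to the set of cone points. All implied constants are absolute.

We first describe a way to triangulate. Let $Y$ be either $X$ or a convex disc in $X$ with geodesic sides and with corners at cone points. Let $p\in Y$ be a cone point, on the boundary if there is one. Suppose that $\ell$ bounds both the length of $\partial Y$ and the distances in $Y$ from $p$. Cut $Y$ along shortest paths from $p$ to the interior cone points. As the curvature is positive, these paths are disjoint away from $p$. The result is a flat polygonal disc of perimeter $O(\ell)$ with no interior singularities, which we triangulate by diagonals. The disc is ${\rm CAT}(0)$, so diagonals are shortest paths in it, and all edges have length $O(\ell)$.

\smallskip\noindent{\it Case 1: $R\leq10\rho$.} Twelve balls of radius $R$ cover $X$, so its diameter is at most $24R$. We obtain a net with edges of length $O(\rho)$. There are finitely many types $\tau$, and we fix one basis for each. The cocycle $v/\rho$ has area $1$ and bounded entries. So the Gram matrix is bounded and has fixed determinant, and the basis is $C$-reduced.

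\smallskip\noindent{\it Case 2: $R>10\rho$.} Let $f$ be the isometric immersion of the plane disc of radius $R$ about $0$ into $X$, centered at a farthest point. Suppose $f(y)=f(y')$ for distinct $y,y'$ with $|y|,|y'|\leq2\rho$. Then there is a plane isometry $g$, with rotation part in $\mu_6$, such that $g(y)=y'$ and $f\circ g=f$ wherever both sides are defined. If $g$ were not a translation, it would have a fixed point within $|y-y'|\leq4\rho$ of $y$, and $f$ would not be locally injective there. So every such $g$ is a translation.

By comparison of areas, $f$ is not injective on the disc of radius $\rho$. Hence a closed geodesic of length at most $2\rho$ passes through $f(0)$. By the previous paragraph it cannot cross itself, so it covers a simple closed geodesic. The latter lies in a maximal flat cylinder, whose two boundary curves contain cone points. Since $R>10\rho$, the height of the cylinder exceeds its circumference. Multiply $v$ by a complex number so that the core curve has holonomy $1$, and call the resulting height $t\geq1$.

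Each passage of the boundary through a cone point uses an angle $\pi$ out of $5\pi/3$, so the closed cylinder is embedded. Its complement consists of two convex discs, with boundary length $1$ and corners of angle $2\pi/3$. By Gauss--Bonnet each disc has at most five interior cone points, and each of its inner parallel curves has total turning at least $\pi/3$. The length of these curves thus decreases at rate at least $\pi/3$, and every point of the disc lies within $3/\pi$ of the boundary. So the two discs can be triangulated with edges of length $O(1)$. Triangulate the cylinder by edges which cross it with horizontal displacement $O(1)$.

Let $e\in\Lambda_\tau$ be the cocycle equal to $1$ on the crossing edges, oriented upward, and to $0$ on all other edges. It is primitive, and $h(e,e)=0$. We have $v=z+ite$, where $z\in\Lambda_\tau\otimes\C$ has bounded entries. Adding $se$ to $v$ adds ${\rm Im}\,s$ to the area. With $\lambda=2/\sqrt3$, it follows that
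$$h(e,v)=i\lambda/2,\qquad A:=|h(v,v)|=\lambda t+O(1),\qquad A\geq\lambda t.$$
There are finitely many pairs $(\tau,e)$. For each, fix an $\E$-basis $b_1=e,b_2,\dots,b_{10}$ whose first nine vectors span $e^\perp$. Then $h(b_j,v)=O(1)$ for $j\leq9$, and $h(b_{10},v)=O(t)$. Moreover
$$\langle b_j,e\rangle=h(b_j,e)\,(1-\lambda t/A)+O(1/t)=O(1/t).$$
So the Gram matrix of $\langle\,,\rangle$ has entries $O(1/t)$ in its first row and column, $O(t)$ in its last diagonal place, and $O(1)$ elsewhere. Its determinant is fixed. By Hadamard's inequality, the diagonal entries have the exact orders $1/t,1,\dots,1,t$. Hence the $\Z$-basis $b_1,\zeta_6b_1,\dots,b_{10},\zeta_6b_{10}$ is $C$-reduced.
\end{proof}

\begin{proposition}\label{prop:net}
Given a Gram matrix and a coordinate vector for the period pair of a fullerene with $2n$ vertices, one can compute in polynomial time a net for it, with $O(\log n)$ bits.
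\end{proposition}

\begin{proof}
Compute a reduced basis of $\Lambda$. Each entry in the list of Lemma \ref{lem:reduced}, together with each of the finitely many transition matrices, defines a $\Z$-linear isomorphism $\phi\colon\Lambda\to\Lambda_\tau$. Test whether $\phi$ is an $\E$-linear isometry and whether all triangles of $\phi(v)$ have positive area. By the lemma, some test succeeds. Any success gives a net with period pair isomorphic to $(\Lambda,v)$, and so a net of the required fullerene by Theorem \ref{thm:thurston}. Finally, $\|v\|^2=n$, and $3n\|y\|^2$ is an integer for all $y\in\Lambda$. So the coordinates of $v$ in a reduced basis are $O(n)$.
\end{proof}

A net gives its period pair directly, and a definite self-dual lattice of fixed rank is recognized by reduction followed by a bounded search. Thus, once $\psi$ is chosen, the bijections of Theorem \ref{thm:A} can be computed in both directions in polynomial time. We can now prove our last theorem.

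\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
From the factorization of $k$ we obtain that of $\alpha$, by computing square roots of $-3$ \cite{Schoof} and applying Euclid's algorithm. Proposition \ref{prop:exchange} lists the triangulations $\T$ with $2m$ triangles in time $m^{O(1)}$, together with their period pairs and the groups $G_\T$. These groups have bounded order. In a reduced basis of $K_\T$, they act by matrices with entries $m^{O(1)}$.

We order the set in Theorem \ref{thm:split} first by $\T$, then lexicographically by the exponents of the primes in $d$, and then by the orbit of $\eta$. Suppose that the exponents of the first few primes are prescribed. The sum of $P_\T(d)$ over all $d\mid k$ with those exponents is a linear combination of at most ten products of geometric sums. So a serial number determines $\T$ and $d$, one prime at a time, within the stated time.

Identify $K_\T\otimes_\Z\R$ with $\R^{18}$ by the reduced basis. Represent each orbit of $G_\T$ on $\R^{18}/\Z^{18}$ by its lexicographically least point in $[0,1)^{18}$. Cut this cube by the hyperplanes
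$$(g\eta)_i\in\Z,\qquad(g\eta)_i-\eta_i\in\Z\qquad(g\in G_\T,\ 1\leq i\leq18).$$
This produces $m^{O(1)}$ relatively open rational polytopes. On each of them, the truth of the condition that $\eta$ is least in its orbit and fixed by no triflection is constant. So the regular orbits are represented by the points of the lattice $\delta^{-1}K_\T$ in a union of these polytopes.

Barvinok's algorithm \cite{Barvinok} counts the lattice points of a rational polytope of fixed dimension in polynomial time. It therefore counts the representatives which lie lexicographically below a given point. Binary search on the coordinates finds the representative in any given position. Propositions \ref{prop:neighbor} and \ref{prop:net} convert it to a net.

Conversely, a net gives $(\Lambda_0,v_0,d,\eta)$ by Proposition \ref{prop:neighbor}. Proposition \ref{prop:exchange} identifies $(\Lambda_0,v_0)$ with a listed pair, and the same counts give the serial number.
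\end{proof}

For general $n$ we use a numbering with repetitions, and correct for them.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $Z(v)$ be the set of primitive null vectors $e\in\Lambda$ with $3|h(v,e)|^2\leq Bn$, or equivalently $\|e\|^2\leq2B/3$. By the proof of Lemma \ref{lem:reduced}, we can fix an integer $B$ for which $Z(v)$ is nonempty for every fullerene.

This set can be listed in polynomial time. Indeed $|h(y,y')|\leq\|y\|\,\|y'\|$, so a sufficiently short nonzero vector is null and is orthogonal, hence proportional, to every element of $Z(v)$. If there is no such vector, a bounded search in a reduced basis suffices. Regularity of $v$ is tested by reducing $v^\perp$. The symmetries of the pair carry reduced bases to reduced bases, so they too are found by a bounded search.

By the list of Niemeier lattices, $E_8^2$ is the only positive definite self-dual lattice of rank $8$. So all primitive null vectors of $\Lambda$ are equivalent \cite[Lemma~2]{Allcock2}. Write $\Lambda=E_8^2\oplus(\E e+\E f)$, with $e,f$ null and $h(f,e)=\theta^{-1}$. A vector $v=y+be+af$ has norm $-n$, with $e\in Z(v)$, if and only if
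\begin{equation}\label{eq:cusp}
{\rm tr}(a\bar b/\theta)=-n-h(y,y),\qquad0<|a|^2\leq Bn.
\end{equation}
The isometries fixing $e$ and acting trivially on $e^\perp/e$ form a Heisenberg group $\mathcal N$, of finite index $I$ in the stabilizer of $e$. It acts freely on these vectors. It translates $y$ by $aE_8^2$, and its center translates $b$ by $\Z a$. A fullerene $\T$ is therefore represented by exactly $I\,|Z(v)|/|\Aut^+(\T)|$ orbits of $\mathcal N$.

Let $g$ be the largest rational integer dividing $a$. Given $a$ and $y$, equation (\ref{eq:cusp}) has $g$ solutions $b$ modulo $\Z a$ if $g$ divides its right side, and none otherwise. So an orbit is specified by $g$, by $a/g$, by one of at most $(Bn)^8$ classes of $y$, and by one of $g$ solutions. For $g$ in a dyadic range, these labels fit in a box with $O(n^9)$ points. There are $O(\log n)$ ranges.

Draw a point uniformly from the disjoint union of the boxes. Reject it unless it labels an orbit of regular vectors, and otherwise accept it with probability $|\Aut^+(\T)|/(60\,|Z(v)|)$. All oriented fullerenes are then equally likely. Since $\BB_n\gg n^9$ for large $n$ by \cite{ES2}, the expected number of trials is $O(\log n)$. Proposition \ref{prop:net} supplies the net. An unoriented fullerene is represented by $2I\,|Z(v)|/|\Aut(\T)|$ orbits, so in that case we accept with probability $|\Aut(\T)|/(120\,|Z(v)|)$.
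\end{proof}

\begin{remark}\label{rem:open}
One would like a numbering computable in time $(\log n)^{O(1)}$ for every factored $n$. We have not obtained this. If $n$ is a prime congruent to $2$ mod $3$, then $v^\perp$ has no proper integral overlattice, and Proposition \ref{prop:neighbor} has no analogue. Theorem \ref{thm:A} still applies, and reduces the question to numbering the regular orbits of vectors of norm $n/2$ in the three fixed lattices $L_i^*$. We also leave open the unoriented version of Theorem \ref{thm:C}(1), since taking mirror images exchanges $\alpha$ and $\bar\alpha$.
\end{remark}

\end{document}
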